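\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Chow quotients of quadrics]
{Chow quotients of quadrics via factorial hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"aker, Hausen and Keicher showed that the normalized Chow quotient
of a $\KK^*$-action on a smooth quadric is a Mori dream space.
We give a short proof, which presents this space as a good quotient
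of an open subset of a factorial hypersurface.
The argument recovers their formula for the Cox ring and,
for quadrics of odd dimension, applies to tori of any rank.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T$ act on a projective variety $X$, the ground field
$\KK$ being algebraically closed of characteristic zero.
The general orbit closures and their limit cycles form a subvariety
of the Chow variety of $X$, the Chow quotient; we write $Y$ for its
normalization.
B\"aker, Hausen and Keicher~\cite{BHK} asked whether $Y$ inherits
from $X$ the property of being a Mori dream space.
As in their paper, this means a normal projective variety whose
divisor class group and Cox ring are finitely generated.

The answer is negative in general: $\overline{M}_{0,n}$ is a Chow
quotient of a Grassmannian~\cite{Kap} and fails to be a Mori dream
space for large $n$, see~\cite{CaTe}.
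The main result of~\cite{BHK} is a positive answer for
$\KK^*$-actions on smooth quadrics.
The purpose of this note is to give a simple proof of that result.
It is the first case of the following theorem; the second case
requires no additional work.

\begin{theorem}
\label{thm:mds}
Consider an action of a torus $T$ on a smooth projective quadric~$X$.
If $T = \KK^*$ or if $X$ has odd dimension, then the normalized Chow
quotient $Y$ is a Mori dream space.
\end{theorem}

The second result of~\cite{BHK} describes the Cox ring of $Y$ for
suitable weights. To state it, we choose coordinates, see
Section~\ref{sec:ambient}, such that
$$
X \ = \ V(g_1) \ \subseteq \ \PP_r,
\qquad
g_1 \ = \ x_0y_0 + x_1y_1 + \ldots + x_ny_n,
$$
and $x_i, y_i$ have opposite weights $a_i, -a_i \in \ZZ^{\dim T}$.
Here $r = 2n+1$ or $r = 2n$, and
\emph{for even $r$ the symbols $x_0$ and $y_0$ denote the same
variable}, which then has weight zero.
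When the pairing plays no role, we call the coordinates
$T_0, \ldots, T_r$ and their weights $\zeta_0, \ldots, \zeta_r$.

Let $Q$ be the matrix with the columns $(\zeta_m,1)$ and let
$P = [p_0,\ldots,p_r]$ be a Gale dual, that is, a surjection
$\ZZ^{r+1} \to \ZZ^s$ whose kernel over $\QQ$ is the row space of~$Q$.
A \emph{$P$-cone} is a cone generated by some of the $p_m$.
For $b \in \QQ^s$, intersect all $P$-cones containing $b$.
These intersections form a complete fan $\Sigma$, the
Gelfand-Kapranov-Zelevinsky decomposition.
Let $B = [b_1,\ldots,b_l]$ list the primitive generators of those
rays of $\Sigma$ which are not generated by any $p_m$, and write
$B = PA$ with $A$ integral.
The rows of $A$ are indexed by the coordinates.
Let $\alpha_i \in \ZZ^l$ be the row of $x_i$ plus the row of $y_i$
and, taking the minimum componentwise, set
$$
\eta_i \ := \ \alpha_i - \min(\alpha_0,\ldots,\alpha_n),
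\qquad
g_2 \ := \ x_0y_0S^{\eta_0} + \ldots + x_ny_nS^{\eta_n}.
$$
Thus $g_2$ lies in the polynomial ring
$E_2 := \KK[T_0,\ldots,T_r,S_1,\ldots,S_l]$.

\begin{theorem}
\label{thm:cox}
Let $T = \KK^*$. Suppose that $\ZZ^2$ is generated by any $r$ of the
columns of $Q$, that the minimum of the $|\zeta_m|$ is attained at
least four times for odd $r$ and at least three times for even $r$,
and that the weights are not a permutation of $(1,-1,0,\ldots,0)$.
Then the Cox ring of $Y$ is $E_2/\bangle{g_2}$, where the degrees of
the variables in $\Cl(Y) = \ZZ^{l+2}$ are the columns of a Gale dual
of $[P,B]$.
\end{theorem}

This is~\cite[Thm.~1.3]{BHK}. The preprint, which is the version
we cite throughout, does not exclude $(1,-1,0,\ldots,0)$, but the
formula fails for these weights, see Example~\ref{ex:exception}.

Let us compare the proofs.
From~\cite{BHK} we keep the starting point, namely the toric
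ambient variety of~\cite{KSZ} and the equation $g_2$.
The difficulty is that $E_2/\bangle{g_2}$ need not be factorial.
In~\cite{BHK}, it is overcome by computing the rays of $\Sigma$,
passing to a weak tropical resolution, dividing out a further torus
by means of~\cite{HaSu}, locating the rays of the resulting fan and
applying a theory of toric ambient modifications.
None of these steps occurs here.
A convexity argument, Lemma~\ref{lem:convex}, shows that $g_2$
has the form $x_0y_0 + S^dh$, where $h$ has no monomial factor.
Then the substitution
$$
S_j \ = \ U_jV_j, \qquad x_0 \ = \ xU^d, \qquad y_0 \ = \ yV^d
$$
turns $g_2$ into a monomial times $xy+h$.
The hypersurface $V(xy+h)$ is factorial and $Y$ is a quotient of
an open subset of it, so Hilbert's finiteness theorem completes
the proof.

The substitution imitates the classical presentation of the
singularity $x_0y_0 = S^d$ as a quotient of the plane, and the link
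between $\Sigma$ and convex functions goes back
to~\cite[Chap.~7]{GKZ}.
The last step is a special case of a theorem of B\"aker~\cite{Ba},
which extends~\cite[Thm.~2.3]{HuKe}; we include its short proof.
Later work treats $\KK^*$-actions without nontrivial finite
isotropy~\cite{ORSW,OS1} and shows that the Chow quotient of a
quadric by a maximal torus is a projective
space~\cite[Prop.~4.3]{OS2}.
We know of no earlier proof of the first case of
Theorem~\ref{thm:mds} besides the one in~\cite{BHK}, and of none
of the second.

Sections~\ref{sec:ambient} and~\ref{sec:factorial} contain the
preparations. The two theorems are proved, independently of each
other, in Sections~\ref{sec:cox} and~\ref{sec:mds}.

\tableofcontents

\section{The equation of the Chow quotient}
\label{sec:ambient}

We realize $Y$ as the normalization of a hypersurface in a toric
variety and compare the terms of its equation.
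In this section, $T$ is any torus acting on a smooth quadric
$X \subseteq \PP_r$, where $r \ge 2$.

We first justify the choice of coordinates.
Linearizing $\OO_X(1)$ gives a representation $\varrho$ of $T$ on the
linear forms, and the equation of $X$ is homogeneous with respect to
some character $\chi$.
Replacing $\varrho(t)$ by $\chi(t)^{-1}\varrho(t^2)$ makes the equation
invariant and does not change the orbits in $X$.
Now the weight spaces of $\zeta$ and $-\zeta$ are dual to each other,
and the quadratic form is nondegenerate on the one of weight zero.
Suitable bases of these spaces yield the form $g_1$.

The matrix $P$ defines an epimorphism from the big torus
$\TT^r \subseteq \PP_r$ onto $\TT^s$ whose kernel is the image of $T$.
The only result on Chow quotients that we use is the theorem of
Kapranov, Sturmfels and Zelevinsky~\cite{KSZ} in the case of
projective space:
\emph{taking orbit closures embeds $\TT^s = \TT^r/T$ as an open subset
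into the Chow quotient of $\PP_r$, and the normalization of this Chow
quotient is the projective toric variety $Z$ with fan $\Sigma$.}

Let $Y^\circ \subseteq \TT^s$ be the image of $X \cap \TT^r$.
By definition, the Chow quotient of $X$ is the closure of $Y^\circ$
in that of $\PP_r$.
The normalization map is finite and an isomorphism over $\TT^s$.
Hence, as observed in~\cite[Sec.~2]{BHK}, compare also~\cite{GiML},
\begin{equation}
\label{eq:closure}
\text{$Y$ is the normalization of the closure of $Y^\circ$ in $Z$.}
\end{equation}

The invariant monomials $\chi_i := x_iy_i/(x_0y_0)$, where
$1 \le i \le n$, are characters of $\TT^s$, and we have
$Y^\circ = V(1+\chi_1+\ldots+\chi_n)$.
Pairing $\chi_i$ with $p_m$ gives the exponent of $T_m$ in $\chi_i$.
As every variable occurs in some $\chi_i$, no $p_m$ is zero.
As $x_j$ has exponent $\delta_{ij}$ in $\chi_i$ for $j \ge 1$, the
$\chi_i$ are part of a basis of the character lattice.
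Eliminating $\chi_1$ thus identifies $Y^\circ$ with an open subset of
an affine space.
In particular, $Y$ is rational, and $\Cl(Y)$ is generated by the
finitely many prime divisors in $Y \setminus Y^\circ$.

Next we present $Z$ as a quotient in the manner of Cox~\cite{Cox},
allowing repeated and nonprimitive columns.
By a \emph{good quotient} for the action of a diagonalizable group
$H$ on a variety $W$ we mean an affine invariant morphism
$p \colon W \to W_0$ with $\OO_{W_0} = (p_*\OO_W)^H$.
If $W$ is normal, then so is $W_0$.

\begin{construction}
\label{constr:cox}
The matrix $[P,B]$ defines an epimorphism
$\pi \colon \TT^{r+1+l} \to \TT^s$.
Its kernel $H$ is a torus, because $P$ is surjective.
For $\sigma \in \Sigma$, let $f_\sigma \in E_2$ be the product of the
variables whose columns in $[P,B]$ do not lie in $\sigma$.
Since $\sigma$ is generated by the columns it contains, a character of
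$\TT^s$ is regular on the affine chart $Z_\sigma \subseteq Z$ if and
only if its pullback lies in $(E_2)_{f_\sigma}$. This means
$$
\Gamma(Z_\sigma,\OO) \ = \ \bigl((E_2)_{f_\sigma}\bigr)^H.
$$
If $u \in \sigma^\vee \cap \ZZ^s$ cuts out the face $\tau$, then
inverting the pullback of the character $u$ turns $(E_2)_{f_\sigma}$
into $(E_2)_{f_\tau}$.
So these quotients glue to a good quotient
$\pi \colon \hat Z \to Z$, where $\hat Z \subseteq \Spec E_2$ is the
union of the sets $\pi^{-1}(Z_\sigma) = \{f_\sigma \ne 0\}$.

Because of $B = PA$, the pullback of $\chi_i$ is
$S^{\alpha_i-\alpha_0} x_iy_i/(x_0y_0)$.
Thus $g_2$ is a monomial times the pullback of
$1+\chi_1+\ldots+\chi_n$. It is therefore $H$-homogeneous, and
$\pi^{-1}(Y^\circ) = V(g_2) \cap \TT^{r+1+l}$.
\end{construction}

The following lemma is all we need to know about $b_1,\ldots,b_l$.

\begin{lemma}
\label{lem:convex}
If $a_i$ lies on the segment from $-a_k$ to $a_k$, then
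$\alpha_i \le \alpha_k$ holds componentwise.
\end{lemma}

\begin{proof}
Let $v = (v_0,\ldots,v_r)$ be a column of $A$ and fix $0 \le m \le r$.
The ray through $P(v)$ is an intersection of $P$-cones and does not
contain $p_m$. So some $P$-cone contains $P(v)$ but not $p_m$, and we
get $P(v) = P(w)$ with $w \in \QQ_{\ge 0}^{r+1}$ and $w_m = 0$.
As $v-w$ lies in the row space of $Q$, there is an affine function
$\ell_m$ with $\ell_m(\zeta_j) = v_j - w_j$ for all $j$.

The convex function $\varphi := \max(\ell_0,\ldots,\ell_r)$ now
satisfies $\varphi(\zeta_j) = v_j$ for all $j$.
Hence the entries of $\alpha_i$ and $\alpha_k$ belonging to $v$ are
the values of $a \mapsto \varphi(a)+\varphi(-a)$ at $a_i$ and $a_k$.
This function is convex and even, so its maximum on the segment is
attained at $a_k$.
\end{proof}

\section{Factorial hypersurfaces and good quotients}
\label{sec:factorial}

Here we prove two general statements.
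The first one rests on Nagata's criterion: a noetherian domain is
factorial if it becomes so after inverting some prime elements.

\begin{lemma}
\label{lem:ufd}
Let $n \ge 2$ and let $M_1,\ldots,M_n$ be monomials in further
variables $z_1,\ldots,z_k$ with $\gcd(M_1,\ldots,M_n) = 1$.
Allowing $x_0 = y_0$, set
$$
g \ := \ x_0y_0 + x_1y_1M_1 + \ldots + x_ny_nM_n.
$$
Then $R := \KK[x_0,y_0,\ldots,x_n,y_n,z_1,\ldots,z_k]/\bangle{g}$
is factorial, and the variables define pairwise nonassociated primes
in $R$.
\end{lemma}

\begin{proof}
Let $g'$ be $g$ or the result of setting one variable to zero in $g$.
Then $g'$ consists either of the last $n$ terms of $g$, or of $x_0y_0$
and at least one other term.
In both cases, it has at least two terms, and these have no common
factor.
So, for some $i \ge 1$, it is of degree one in $x_i$ with coprime
coefficients, and hence irreducible.
Thus $R$ is a domain and the variables are prime in $R$.
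None of them divides another, since all terms of $g$ have degree at
least two.
After inverting $y_1,z_1,\ldots,z_k$, we can eliminate $x_1$ and
obtain a localization of a polynomial ring.
Nagata's criterion applies.
\end{proof}

The second statement is the special case of~\cite[Thm.~1.1]{Ba}
mentioned in the introduction, and we follow the idea of the proof
given there.

\begin{proposition}
\label{prop:quot}
Let $W$ be an open subset of a factorial affine variety $\Spec R$
and $p \colon W \to Y$ a good quotient for the action of a
diagonalizable group $H$.
If $Y$ is projective and $\Cl(Y)$ is finitely generated, then $Y$
is a Mori dream space.
\end{proposition}

\begin{proof}
Choose divisors $D_1,\ldots,D_k$ generating $\Cl(Y)$.
On the smooth locus $Y' \subseteq Y$, consider the sheaf of algebras
$$
\mathcal{S} \ := \
\bigoplus_{\nu \in \ZZ^k} \OO_{Y'}(\nu_1D_1+\ldots+\nu_kD_k).
$$
The Cox ring of $Y$ is a factor algebra of $\Gamma(Y',\mathcal{S})$.
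Set $W' := p^{-1}(Y')$.
The projection formula and the triviality of all line bundles on
$W'$ give
$$
\Gamma(Y',\mathcal{S}) \ = \ \Gamma(W',p^*\mathcal{S})^H,
\qquad
\Gamma(W',p^*\mathcal{S}) \ \cong \
\Gamma(W',\OO)[t_1^{\pm 1},\ldots,t_k^{\pm 1}].
$$
Moreover, $\Gamma(W',\OO) = R_f$, where $f \in R$ cuts out the
divisorial part of the complement of $W'$ in $\Spec R$.
So $\Gamma(W',p^*\mathcal{S})$ is finitely generated and, by Hilbert's
finiteness theorem, so is its algebra of invariants.
\end{proof}

\section{Proof of Theorem~\ref{thm:cox}}
\label{sec:cox}

Under the hypotheses of Theorem~\ref{thm:cox}, the hypersurface
$V(g_2)$ is itself factorial, and we only have to check the standard
characterization of Cox rings~\cite[Thm.~1.6.4.3]{ADHL}.
We use it in the following form.
Let $W$ be an open subset of a factorial affine variety with
$\Gamma(W,\OO^*) = \KK^*$, and let $W \to Y$ be a good quotient by a
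torus $H$.
Suppose that, off an invariant closed subset of codimension at least
two, $H$ acts freely with orbits closed in $W$.
Then $\Cl(Y)$ is the character group of $H$, and the graded ring
$\Gamma(W,\OO)$ is the Cox ring of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
Number the pairs such that $|a_0| \le \ldots \le |a_n|$.
By assumption, $|a_0| = |a_1|$.
The vectors $(\pm a_0,1)$ do not generate $\ZZ^2$, so $n \ge 2$.
Lemma~\ref{lem:convex} gives $\eta_0 = \eta_1 = 0$.
By Lemma~\ref{lem:ufd}, the ring $R_2 := E_2/\bangle{g_2}$ is
factorial and the variables are pairwise nonassociated primes in it.
Set $W := V(g_2) \cap \hat Z$.
Its good quotient $\pi(W)$ is normal and is the closure of $Y^\circ$
in $Z$. By~\eqref{eq:closure}, it equals~$Y$.

We claim that the columns of $[P,B]$ are the primitive generators
of the rays of $\Sigma$, each occurring once.
Every $p_m$ generates a ray of $\Sigma$ by the definition of this fan.
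It is primitive, because the rows of $P$ generate the lattice of
relations among the columns of $Q$, and by assumption one of these
relations has $m$-th coefficient one.
If $p_j = p_m$ with $j \ne m$, then some affine function takes the
values $1,-1$ at $\zeta_j,\zeta_m$ and vanishes at all other weights.
The other weights then equal $(\zeta_j+\zeta_m)/2$, which must be zero
since the sum of all weights is zero.
As the columns of $Q$ generate $\ZZ^2$, we are in the excluded case.
This proves the claim.

Let $W' \subseteq V(g_2)$ consist of the points with at most one
vanishing coordinate.
Its complement has codimension at least two, as the variables are
nonassociated primes.
By the claim, $W'$ is the preimage in $W$ of the union of the charts
of $Z$ given by rays, and $H$ acts freely on it.
The closure in $W$ of an orbit in $W'$ stays in a fibre of $\pi$, hence
in $W'$, where all orbits have the same dimension. So these orbits
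are closed.
Finally, $\Sigma$ being complete, the columns of $[P,B]$ satisfy a
linear relation with positive integral coefficients.
It defines a one-parameter subgroup of $H$ which grades
$\Gamma(W,\OO) = R_2$ positively, so all units are constant.
The characterization above gives the assertion.
\end{proof}

\begin{example}
\label{ex:exception}
Let $r \ge 4$, $a_n = 1$ and $a_i = 0$ for $i < n$.
Consider the line on which all coordinates except $x_n,y_n$ vanish.
Each plane through this line meets $X$ in a conic spanning that plane,
and the general such conic is an orbit closure.
This gives a bijective morphism from $\PP_{r-2}$ onto the Chow
quotient.
Thus $Y = \PP_{r-2}$, and $\Cl(Y)$ has rank one rather than $l+2$.
\end{example}

\section{Proof of Theorem~\ref{thm:mds}}
\label{sec:mds}

For general weights, a variable $S_j$ may divide all terms of $g_2$
except $x_0y_0$, and then it is not prime in $E_2/\bangle{g_2}$.
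The remedy is to split it into two factors.

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
If $r \le 3$, then the action is trivial or $\dim Y \le 1$.
As $Y$ is rational, it is a point, $\PP_1$ or $\PP_1 \times \PP_1$,
and we are done. So let $r \ge 4$, that is, $n \ge 2$.

\smallskip
\noindent
\emph{Step 1: the factorial hypersurface.}
If $X$ has odd dimension, then $r$ is even and $a_0 = 0$.
Otherwise $T = \KK^*$, and we number the pairs such that $|a_0|$ is
minimal.
In both cases, Lemma~\ref{lem:convex} gives $\eta_0 = 0$.
With $d := \min(\eta_1,\ldots,\eta_n) \in \ZZ_{\ge 0}^l$, we obtain
$$
g_2 \ = \ x_0y_0 + S^dh,
\qquad
h \ := \ x_1y_1S^{\eta_1-d} + \ldots + x_ny_nS^{\eta_n-d}.
$$
Let $E_3$ be the polynomial ring in $x_1,y_1,\ldots,x_n,y_n$ and new
variables $x$, $y$ and $U_j$, $V_j$ for $1 \le j \le l$.
For even $r$, we again identify $x = y$ and $U_j = V_j$.
Regard $E_2$ as a subring of $E_3$ via
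$$
S_j \ = \ U_jV_j, \qquad x_0 \ = \ xU^d, \qquad y_0 \ = \ yV^d;
$$
this is possible because distinct monomials stay distinct.
Then $g_2 = S^dg_3$ with $g_3 := xy + h$.
By the choice of $d$, the monomials $(UV)^{\eta_i-d}$, where
$1 \le i \le n$, have no common factor.
So $R_3 := E_3/\bangle{g_3}$ is factorial by Lemma~\ref{lem:ufd}.

\smallskip
\noindent
\emph{Step 2: the group action.}
Under $\psi \colon \Spec E_3 \to \Spec E_2$, the preimage of
$\TT^{r+1+l}$ is the big torus $\TT'$ of $\Spec E_3$, and
$\psi \colon \TT' \to \TT^{r+1+l}$ is an epimorphism.
Let $G$ be its kernel and $H' := \psi^{-1}(H)$, with $H$ as in
Construction~\ref{constr:cox}.
Then $H'$ is diagonalizable, $H'/G = H$ and $\TT'/H' = \TT^s$.
Since $g_3 = S^{-d}g_2$ is $H'$-homogeneous, $H'$ acts on $R_3$.

We claim that $R_3^G$ is integral over $E_2$.
The ring $R_3^G$ is the image of $E_3^G$, and in $R_3$ we have
$xy = -h$ with $h \in E_2$.
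So it suffices to show that $E_3^G$ is integral over $E_2[xy]$.
For even $r$, this is clear, since $E_2[xy]$ contains the squares of
all variables of $E_3$.
For odd $r$, the group $G \cong \TT^l$ scales $U_j,V_j,x,y$ by
$t_j,t_j^{-1},t^{-d},t^d$ and fixes the other variables.
Thus a monomial $x^\kappa y^\lambda U^\mu V^\nu$ is invariant precisely
if $\mu - \nu = (\kappa-\lambda)d$, and then it equals
$$
(xy)^\lambda x_0^{\kappa-\lambda} S^\nu
\quad \text{if } \kappa \ge \lambda,
\qquad\qquad
(xy)^\kappa y_0^{\lambda-\kappa} S^\mu
\quad \text{if } \kappa \le \lambda.
$$
Hence $E_3^G = E_2[xy]$, and the claim follows.

\smallskip
\noindent
\emph{Step 3: the quotient.}
Consider the open subset $W := V(g_3) \cap \psi^{-1}(\hat Z)$ of
$\Spec R_3$.
The morphism $\pi \circ \psi \colon W \to Z$ is affine and
$H'$-invariant.
It therefore factors through a good quotient $W \to W_0$ by $H'$,
where $W_0$ is a normal variety and is affine over $Z$.
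Over the chart $Z_\sigma$, the map $W_0 \to Z$ is given by
$$
\bigl((E_2)_{f_\sigma}\bigr)^H
\ \longrightarrow \
\bigl((R_3^G)_{f_\sigma}\bigr)^H.
$$
By Step~2, an element on the right satisfies a monic equation over
$(E_2)_{f_\sigma}$. The part of $H$-degree zero of this equation is a
monic equation over the ring on the left.
Thus $W_0 \to Z$ is finite.

The part of $W$ lying over $\TT^s$ is $V(g_3) \cap \TT'$.
This is the full preimage of $Y^\circ$ under
$\TT' \to \TT'/H' = \TT^s$, so its quotient is $Y^\circ$.
Consequently, $W_0$ is finite and birational over the closure of
$Y^\circ$ in $Z$, and~\eqref{eq:closure} gives $W_0 = Y$.
We saw in Section~\ref{sec:ambient} that $\Cl(Y)$ is finitely
generated. By Proposition~\ref{prop:quot}, $Y$ is a Mori dream space.
\end{proof}

\begin{example}
Take $r = 7$ and $(a_0,a_1,a_2,a_3) = (1,2,3,3)$, the action used
in~\cite[Ex.~5.10]{BHK} to illustrate the tropical method.
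The columns of $B$ are $\sum_m \max(\zeta_m - c,0)\,p_m$ for
$c = 1,-1,2,-2$, which gives
$$
g_2 \ = \ x_0y_0 +
S_1S_2\bigl(x_1y_1 + (x_2y_2+x_3y_3)S_1S_2S_3S_4\bigr).
$$
Here $S_1$ and $S_2$ are not prime modulo $g_2$.
We have $d = (1,1,0,0)$, and $Y$ is a good quotient of an open subset
of the factorial hypersurface defined by
$$
g_3 \ = \ xy + x_1y_1 + (x_2y_2+x_3y_3)\,U_1V_1 \cdots U_4V_4.
$$
\end{example}

\end{document}
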